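\documentclass[11pt]{article}
\usepackage{amsmath}
\begin{document}

\noindent
\Large
{\bf CLASSICAL MECHANICS FROM THE ABSENCE OF SIGNALLING}
\normalsize
\vspace*{1.5cm}

\noindent
The nonlinear Schr\"odinger equation that represents classical
mechanics is usually obtained from the Hamilton-Jacobi equation.
We derive it from the impossibility of signalling. We allow any smooth
real nonlinear term containing finitely many derivatives, and any
extension of the same kind to composite systems that lets product
states evolve independently. We prove that only two solvable theories
prevent a potential acting on one system from changing the position
statistics of another. They are linear quantum mechanics, with a
universal Planck constant, and the classical equation, with at most a
universal linear friction. The proof uses no collapse postulate.
The classical equation has a unique continuous extension through
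caustics, which reproduces the Newtonian statistics of every
sequence of position measurements.
\vspace*{0.5cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{INTRODUCTION}

Classical mechanics (CM) can be written in the language of quantum
mechanics (QM). If the quantum potential is subtracted from the
Schr\"odinger equation, one obtains a nonlinear wave equation
that describes a classical ensemble \cite{schil,ros}.
Nikoli\'c \cite{nik} argued that this classical Schr\"odinger equation,
interpreted in a purely probabilistic way, accounts for everything
measurable in CM, so that trajectories need not be postulated.
However, the equation itself is taken over from the Hamilton-Jacobi
theory, that is, from the deterministic theory it is meant to replace.
Nothing in the probabilistic interpretation explains why this
nonlinearity should be preferred, and the status of other nonlinear
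equations is left open in Ref.~\cite{nik}. In addition, the argument
for classical motion given there requires a regular phase, which in
general exists only for a finite time.

A natural principle for choosing among nonlinear equations is that
noninteracting systems should not be able to exchange signals. When all
the observables of ordinary QM are measurable, this principle forces
linearity \cite{gis,sbg}. In a nonlinear theory that premise may fail
\cite{lu95,beh}, and it does fail for the classical equation, where only
positions are measured directly. A test that needs only external
potentials and position probabilities was developed by Werner, L\"ucke,
and Nattermann (see Ref.~\cite{luna}). With it, L\"ucke settled the
five-parameter family of Doebner and Goldin \cite{dg,lu97} and, by
computer algebra, the logarithmic equation of Bialynicki-Birula and
Mycielski \cite{bbm,lu99}. Signalling was also found in a particular
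quantum-classical hybrid \cite{hrs}. Each of these results concerns a
given nonlinearity with a given two-particle extension. They leave open
whether some other nonlinearity, or some other extension \cite{lu97},
passes the test, and new candidates continue to appear \cite{gesz}.
There are also general axiomatic characterizations of the quantum
potential, such as that of Ref.~\cite{parw}, which starts from an action
principle and restricts the number of derivatives.

So which nonlinear Schr\"odinger equations are free of signalling? We
answer this question completely for real nonlinear terms that are
smooth and local in configuration space. The number of derivatives is
arbitrary. We assume no action principle, no Galilean or rotational
invariance, and no particular rule for composite systems. The answer is
that, apart from linear QM, essentially only the classical equation
survives. Thus the equation that was argued in Ref.~\cite{nik} to be
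{\em sufficient} for CM is also {\em necessary}, as soon as one asks for a
nonlinear wave mechanics of this kind without signalling.

We define the class of theories and state the result in Sec.~\ref{SCH},
and prove it in Sec.~\ref{UNIQ}. Sec.~\ref{CLAS} recovers the
statistics of CM from the surviving equation, at finite resolution and
for all times. Consequences and limitations are collected in
Sec.~\ref{DISC}.

\section{SCHR\"ODINGER EQUATIONS FOR COMPOSITE SYSTEMS}
\label{SCH}

\subsection{Local nonlinear theories}

We take the configuration space of a system to be a periodic box of any
dimension. (Infinite space is treated in Sec.~\ref{DISC}.) The square
roots of the masses are absorbed into the coordinates $q$. Consider
\begin{equation}\label{nls}
i\hbar\partial_t\psi=\left[-\frac{\hbar^2}{2}\Delta+V+N[\psi]\right]\psi ,
\end{equation}
where $V$ is an adjustable potential and $N$ is real. By a state we
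mean a pair $\phi=(u,S)$ of smooth real functions, with
\begin{equation}
\psi=\sqrt{\rho}\,e^{iS/\hbar},\qquad \rho=e^{u} .
\end{equation}
Wave functions with nodes or with a winding phase will not be needed.
Eq.~(\ref{nls}) is equivalent to
\begin{equation}\label{mad}
\partial_t\rho=-\nabla\cdot(\rho\nabla S),\qquad
\partial_tS=-\tfrac12(\nabla S)^2-V-U ,
\end{equation}
where $U=Q+N$ and
\begin{equation}\label{Q}
Q=-\frac{\hbar^2}{2}\frac{\Delta\sqrt\rho}{\sqrt\rho}
=-\frac{\hbar^2}{4}\left(\Delta u+\tfrac12(\nabla u)^2\right).
\end{equation}
Linear QM is the case $U=Q$, and the classical Schr\"odinger equation
is the case $U=0$. Until Sec.~\ref{CLAS}, our only interpretational
assumption is that $\rho$ is the probability density of positions.

By a {\em theory} we mean a collection of systems, each with its own $U$,
in which any two systems $A$ and $B$ can be combined into a system $AB$
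of the collection. Here $B$ may be a distinguishable copy of $A$.
The coordinates of $AB$ are $q=(x,y)$, with $x$ belonging to $A$ and $y$
to $B$. We impose two conditions.

(i) Each $U$ is a {\em local function}, i.e., a smooth function of $q$ and
of the values at $q$ of $u$, $S$, and finitely many of their derivatives.
The number of derivatives may depend on the system.

(ii) The {\em separation property} \cite{bbm,gs} holds:
\begin{equation}\label{sep}
U_{AB}[\phi_A(x)+\phi_B(y)]=U_A[\phi_A](x)+U_B[\phi_B](y) .
\end{equation}
This says that the factors of a product wave function evolve
independently when $V$ contains no interaction. It leaves us free to
add to $U_{AB}$ any local term that vanishes on product states.

We need one known consequence of (\ref{sep}) \cite{gs}. Add a pair
of constants $e$ to $\phi_A$ and subtract it from $\phi_B$. Then
$U_A[\phi_A+e]-U_A[\phi_A]=U_B[\phi_B]-U_B[\phi_B-e]$. The two sides
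share only the variable $e$, so both equal a function of $e$ that is
common to all systems. This function is additive and continuous,
hence linear. Therefore
\begin{equation}\label{log}
U=bu+\gamma S+U' ,
\end{equation}
where $b$ and $\gamma$ are universal constants and $U'$ contains $u$ and
$S$ only through their derivatives. The first term is that of
Ref.~\cite{bbm}, and the second is Kostin's friction term \cite{kos}.
In particular, rescaling $\rho$ only adds a constant to $U$, so we may
ignore the normalization of states.

\subsection{The no-signalling condition}

Following Refs.~\cite{luna,lu99}, let a static potential $V=f(x)$ act on
$A$, and observe the average
\begin{equation}
O_0=\int\rho\,g(y)
\end{equation}
of a function of the position of $B$. Both $f$ and $g$ are smooth, and
integrals without a specified measure are over all coordinates.
Let $X$ denote the derivative of a functional along the right-hand
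sides of (\ref{mad}) with $V=0$. Let $P_f$ denote the derivative in the
direction $\delta\rho=0$, $\delta S=f$. Along any smooth solution,
the $n$-th time derivative of $O_0$ is $(X-P_f)^nO_0$. If $f$ is to have
no effect on $B$, this must be equal to
\begin{equation}
O_n\equiv X^nO_0 .
\end{equation}
By induction, the equality holds for $n\leq6$ if and only if
\begin{equation}\label{ns}
P_fO_n=0,\qquad n=0,\ldots,5 .
\end{equation}
We require (\ref{ns}) for all $A$, $B$, $f$, $g$, and all states. This
condition makes sense whether or not (\ref{mad}) has solutions. We call
a theory {\em solvable} if, for every initial state and every smooth
static $V$, a smooth solution exists on some interval $0\leq t<t_*$.
In a solvable theory, a violation of (\ref{ns}) is an actual signal,
which appears at order $t^6$ or lower.

Our main result is the following.
{\em A theory with the properties (i) and (ii) satisfies (\ref{ns})
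if and only if either
\begin{equation}\label{res1}
U=\lambda Q+v(q)
\end{equation}
for all systems, with one real constant $\lambda$, or
\begin{equation}\label{res2}
U=\gamma S+v(q)
\end{equation}
for all systems, with one real constant $\gamma$. Here $v$ is an ordinary
potential with $v_{AB}=v_A+v_B$. In both cases there is no signal at
any order in $t$. All these theories are solvable, except
(\ref{res1}) with $\lambda<0$.}

For $\lambda>0$, (\ref{res1}) is linear QM with the Planck constant
$\sqrt\lambda\,\hbar$. If $N$ is a single-valued function of $\psi$, then
$U$ is unchanged by $S\to S+2\pi\hbar$, so $\gamma=0$. Under this further
condition, {\em the classical Schr\"odinger equation is the only solvable
alternative to linear QM that does not signal}.

\section{UNIQUENESS OF THE CLASSICAL EQUATION}
\label{UNIQ}

Greek indices denote derivatives with respect to $x$, Latin indices
denote derivatives with respect to $y$, and repeated indices are summed.
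From (\ref{mad}) and an integration by parts,
\begin{equation}\label{O12}
O_1=\int\rho\,g_iS_i ,\qquad
O_2=\int\rho\,(g_{ij}S_iS_j-g_i\partial_iU_{AB}) .
\end{equation}
For a general $U$ it is impractical to compute much further. The idea
of the proof is that a potential, followed by free motion, deforms the
wave function in the $x$-directions. The quantities $O_n$ must be
insensitive to such deformations, including arbitrarily large
dilations, and this severely restricts their form.

\subsection{Deformations of one subsystem}
\label{DEF}

Let $Y_f$ be the derivative in the direction
\begin{equation}\label{Y}
\delta\rho=-\partial_\alpha(\rho f_\alpha),\qquad
\delta S=-f_\alpha S_\alpha .
\end{equation}
The variation $\delta S=f$ changes the right-hand sides of (\ref{mad})
by the expressions (\ref{Y}), with an extra term $-P_fU$ in the second
one. Hence, for any functional $F$,
\begin{equation}\label{comm}
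P_fXF=XP_fF+Y_fF-\int\frac{\delta F}{\delta S}\,P_fU_{AB} .
\end{equation}
Together with (\ref{ns}), this gives
\begin{equation}\label{YO}
Y_fO_n=\int\frac{\delta O_n}{\delta S}\,P_fU_{AB},\qquad n\leq4 .
\end{equation}

We call a local function {\em reduced} if it does not contain the
undifferentiated $u$. We say that a reduced function is {\em of type $B$}
if it contains neither $x$ explicitly nor any derivative of $u$ or $S$
that involves $x$. These notions are related to $Y_f$ by the following
dilation property.
{\em Let $F=\int\rho h$ with $h$ reduced. If $h$ is of type $B$, then
$Y_fF=0$. Conversely, if $Y_fF=0$ for all $f$ and all states, then
$\delta F/\delta\rho$ and $\rho^{-1}\delta F/\delta S$ are of type $B$.}

To prove it, let $\chi$ be the flow of $\nabla f$ in the $x$-space for a
time $r$, and let $J(x)$ be its Jacobian. Then $-Y_f$ generates the
transformations
\begin{equation}\label{pull}
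\chi^*\rho=J\,\rho\circ\chi,\qquad \chi^*S=S\circ\chi .
\end{equation}
Since $J$ does not depend on $y$, a function $h$ of type $B$ transforms
into $h\circ\chi$, and $F$ is invariant.

Conversely, let $F$ be invariant, and let $H$ be either of the two
variational derivatives. It is a reduced local function. Varying the
identity $F[\chi^*\phi]=F[\phi]$, we find
\begin{equation}\label{equi}
H[\chi^*\phi](x,y)=H[\phi](\chi(x),y) .
\end{equation}
Choose $f=-(x-x_0)^2/2$ near a point $x_0$, so that
$\chi(x)=x_0+e^{-r}(x-x_0)$ there. At $x=x_0$, (\ref{pull}) multiplies
each derivative of order $m$ in $x$ by $e^{-mr}$. It also shifts $u$ by
a constant, which does not affect $H$. The right-hand side of
(\ref{equi}) at $x_0$ does not depend on $r$. Letting $r\to\infty$, we see
that $H$ is unchanged when all derivatives involving $x$ are set to zero.
As $x_0$ is arbitrary, $H$ contains no such derivatives. Eq.~(\ref{equi})
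now says that $H$ is unchanged when its explicit argument $x$ is
replaced by $\chi(x)$. Since $\chi(x)$ can be any point near $x$, there
is no explicit dependence on $x$ either. This proves the dilation
property.

We also need an elementary fact about a linear differential operator
$L$ acting on functions $\eta(y)$:
\begin{equation}\label{elem}
\int dy\,(\Delta g)\,L\eta=0\quad\mbox{for all }g,\eta
\qquad\Longrightarrow\qquad L=0 .
\end{equation}
Indeed, $L\eta$ is harmonic and periodic, hence constant. If $\eta$ is
supported in a small ball, this constant is zero, and every $\eta$ is a
finite sum of such functions.

\subsection{Dependence on the phase}
\label{PHASE}

By (\ref{O12}), the condition $P_fO_2=0$ reads
\begin{equation}\label{c2}
\int\rho\,g_i\partial_i(P_fU_{AB})=0 .
\end{equation}
We apply it to the weakly entangled state
$\phi=\phi_A(x)+\epsilon\,\xi(x)\eta(y)$, where $\xi$ is an arbitrary
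variation of $\phi_A$. At $\epsilon=0$, (\ref{sep}) gives
$P_fU_{AB}=P_fU_A$, which does not depend on $y$. The first order of
(\ref{c2}) in $\epsilon$ therefore has the form (\ref{elem}), with
\begin{equation}
L\eta=\int dx\,\rho_A\,\partial_\epsilon(P_fU_{AB})\big|_{\epsilon=0} .
\end{equation}
Hence $L=0$. For $\eta=1$ the state is a product for all $\epsilon$, so
that $L1=0$ is a statement about $A$ alone:
\begin{equation}
\int dx\,\rho_A\,\delta(P_fU_A)=0
\end{equation}
for every variation of $\phi_A$. Equivalently,
$\delta\int\rho_AP_fU_A=\int(P_fU_A)\,\delta\rho_A$. Thus the functional
$\int\rho_AP_fU_A$ does not depend on $S_A$, and its derivative with
respect to $\rho_A$ is $P_fU_A$. It follows that $P_fU_A$ does not
depend on $S_A$ either. Since $f$ is arbitrary,
\begin{equation}\label{aff}
U=W[u]+K[u]S,\qquad KS=\frac{\delta}{\delta\rho}\int\rho\,KS ,
\end{equation}
where $K$ is a linear differential operator. Its coefficients are
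reduced, by (\ref{log}). Every system can play the role of $A$, so
(\ref{aff}) holds for composite systems as well.

Next, let $\rho$ depend only on $x$. Then $P_fU_{AB}=K_{AB}f=K_Af$ is a
function of $x$ alone, whatever $S$ may be. By (\ref{ns}), the right-hand
side of (\ref{YO}) vanishes, so $Y_fO_2=0$ for such states.
Take $S=s(x)\eta(y)$. The variation (\ref{Y}) preserves this form of
the state, with $\eta$ fixed, and it preserves the degree of a functional
in $s$. The part of $Y_fO_2=0$ linear in $s$ is
\begin{equation}
\int dy\,(\Delta g)\;Y_f\!\int dx\,\rho\,K_{AB}(s\eta)=0 .
\end{equation}
Using (\ref{elem}) and then putting $\eta=1$, we obtain
$Y_f\int dx\,\rho K_As=0$.

Now apply the dilation property to this functional of $A$, with the
variable $y$ absent. The function
$\rho^{-1}\,\delta(\int\rho K_As)/\delta s$ is reduced and does not
contain $s$. By the dilation property it contains neither $x$ nor
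derivatives of $u$, so it is a constant $\kappa$. Therefore
$\int\rho K_As=\kappa\int\rho s$, and the second equation in (\ref{aff})
gives $K_As=\kappa s$. Comparison with (\ref{log}) shows that
$\kappa=\gamma$. Thus, for every system,
\begin{equation}\label{Wg}
U=W[u]+\gamma S ,
\end{equation}
i.e., {\em the phase can enter only through a universal linear friction}.

In particular, $P_fU_{AB}=\gamma f$ for all states. Eqs.~(\ref{YO}) and
(\ref{ns}) then give, for all states,
\begin{equation}\label{Y0}
Y_fO_n=0,\qquad n\leq4 .
\end{equation}

\subsection{Dependence on the amplitude}

With (\ref{Wg}) we have $O_2=T-\gamma O_1+I$, where
\begin{equation}
T=\int\rho\,g_{ij}S_iS_j,\qquad I=-\int\rho\,g_i\partial_iW_{AB} .
\end{equation}
The operator $Y_f$ annihilates $T$, $O_1$, and $O_2$, so it annihilates
$I$. As $\partial_iW_{AB}$ is reduced, the dilation property shows that
$\tau\equiv\delta I/\delta\rho$ is of type $B$. One more time derivative
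gives
\begin{equation}\label{O3}
O_3=\int\rho\left(g_{ijk}S_iS_jS_k-2g_{ij}S_i\partial_jW_{AB}
+S_i\partial_i\tau+S_\alpha\partial_\alpha\tau\right)
-2\gamma T-\gamma O_2 .
\end{equation}
Write $W_{AB}=W_B+Z$, where $W_B$ acts on $u(x,y)$ at fixed $x$.
In the equation $Y_fO_3=0$ we may drop $O_2$ and all terms of type $B$.
What remains is
\begin{equation}
Y_f\int\rho\left(S_\alpha\partial_\alpha\tau
-2g_{ij}S_i\partial_jZ\right)=0 .
\end{equation}
By the dilation property, the function
$\rho^{-1}[2\partial_i(\rho g_{ij}\partial_jZ)
-\partial_\alpha(\rho\partial_\alpha\tau)]$ is of type $B$. Such a
function is determined by its values for states independent of $x$.
For these states $\partial_\alpha\tau=0$, while (\ref{sep}) gives
$\partial_jZ=0$. Hence the function vanishes identically:
\begin{equation}\label{key}
2\partial_i(\rho\,g_{ij}\partial_jZ)
=\partial_\alpha(\rho\,\partial_\alpha\tau) .
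\end{equation}

This identity fixes the form of $W_A$. Choose $g$ such that
$g_{ij}=\delta_{ij}$ in a ball $\Omega$ of the $y$-space, and insert
$u=w(x)+\epsilon\,\xi(x)\eta(y)$, where $\xi$ is now a single function.
At $\epsilon=0$, (\ref{sep}) and (\ref{log}) give
\begin{equation}\label{Z0}
Z=W_A[w]-bw ,
\end{equation}
and both $\partial_jZ$ and $\partial_\alpha\tau$ vanish. Since $\tau$ is
of type $B$, its first variation is $\xi(x)(\Lambda\eta)(y)$, where the
differential operator $\Lambda$ does not depend on $w$, $\xi$, or $x$.
The first variation of $Z$ is $C\eta$, where $C$ is a differential
operator in $y$ that does depend on $(w,\xi,x)$. To first order,
(\ref{key}) in $\Omega$ becomes
\begin{equation}\label{CL}
2\Delta_y(C\eta)=\sigma\,\Lambda\eta,\qquad
\sigma\equiv\xi_{\alpha\alpha}(x)+w_\alpha(x)\xi_\alpha(x) .
\end{equation}

Fix one triple $(w,\xi,x)$ with $\sigma=1$, and call its operator $C_*$.
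For any other triple, $(C-\sigma C_*)\eta$ is harmonic in $\Omega$.
If $\eta$ has compact support in $\Omega$, then so has this harmonic
function, which must therefore vanish. Hence $C=\sigma C_*$ as
differential operators in $\Omega$. Apply this equality to $\eta=1$ at
a fixed point $y_0\in\Omega$, and put $c=(C_*1)(y_0)$. By (\ref{Z0}), the
result is that, under $\delta w=\xi$,
\begin{equation}
\delta(W_A-bw)=c\,\sigma
=c\,\delta\!\left(w_{\alpha\alpha}+\tfrac12w_\alpha w_\alpha\right).
\end{equation}
Integrating, we find for every system
\begin{equation}\label{fam}
U=c\left(\Delta u+\tfrac12(\nabla u)^2\right)+bu+\gamma S+v(q) .
\end{equation}
Substitution into (\ref{sep}) gives $c_A=c_{AB}=c_B$ and
$v_{AB}=v_A+v_B$. With $c=-\lambda\hbar^2/4$, the first term is
$\lambda Q$. We conclude that {\em the only possible term with
derivatives is a universal multiple of the quantum potential}.

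\subsection{The logarithmic terms}
\label{LOG}

For the family (\ref{fam}) we split $X=X_A+X_B+X_L$. Here $X_A$ is the
derivative in the direction
\begin{equation}
\delta\rho=-\partial_\alpha(\rho S_\alpha),\qquad
\delta S=-\tfrac12S_\alpha S_\alpha-v_A
-c\left(u_{\alpha\alpha}+\tfrac12u_\alpha u_\alpha\right),
\end{equation}
$X_B$ is defined in the same way with $y$, and $X_L$ is the derivative
in the direction $\delta\rho=0$, $\delta S=-bu-\gamma S$.
For $c<0$, put $\hbar'=2\sqrt{-c}$. In the variable
$\sqrt\rho\,e^{iS/\hbar'}$, the operators $X_A$ and $X_B$ generate linear
Schr\"odinger evolutions in $x$ and in $y$, so they commute. Their
commutator is a polynomial in $c$, so they commute for all $c$. Since
$X_AO_0=0$, it follows that
\begin{equation}\label{XAXB}
X_AX_B^nO_0=0
\end{equation}
for all $n$ and $g$.

Let a tilde indicate that $g$ is replaced by $\Delta g$. Using
(\ref{XAXB}), and noting that $X_B^2O_0-T$ does not depend on $S$,
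we find successively
\begin{align}
O_1&=X_BO_0,\nonumber\\
O_2&=X_B^2O_0-\gamma O_1+b\tilde O_0,\label{chain}\\
O_3&=X_B^3O_0-\gamma O_2+b\tilde O_1
-2\int\rho\,g_{ij}S_i(bu_j+\gamma S_j).\nonumber
\end{align}
The operator $X_A$ annihilates every term in $O_3$ except the last
integral. To treat this integral, we use $X_A\int\rho h=\int\rho\,Dh$ with
$D=X_A+S_\alpha\partial_\alpha$, together with
\begin{equation}
DS_i=-\frac{c}{\rho}\,\partial_\alpha(\rho u_{\alpha i}),\qquad
Du_i=-\frac1\rho\,\partial_\alpha(\rho S_{\alpha i}) .
\end{equation}
An integration by parts in $x$ gives $O_4=(X_B+X_L)O_3-2G$, where
\begin{equation}\label{G}
G=\int\rho\,g_{ij}\left(bS_{\alpha i}S_{\alpha j}
+bc\,u_{\alpha i}u_{\alpha j}
+2c\gamma\,S_{\alpha i}u_{\alpha j}\right).
\end{equation}

The functional $O_3$ has the form $\int\rho h$, with $h$ of type $B$ and
free of the undifferentiated $S$. The operators $X_B$ and $X_L$ preserve
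this form. Consequently $Y_fO_4=-2Y_fG$. By (\ref{Y0}) and the dilation
property, $\rho^{-1}\delta G/\delta S$ must be of type $B$. But its terms
with fourth derivatives are
$2g_{ij}(bS_{\alpha\alpha ij}+c\gamma\,u_{\alpha\alpha ij})$. Therefore
\begin{equation}
b=0,\qquad c\gamma=0 .
\end{equation}
This leaves only (\ref{res1}) and (\ref{res2}), and completes the proof
of necessity.

The same calculation gives the signal in closed form. For any member of
(\ref{fam}), the functionals $O_0,\ldots,O_4$ contain $S$ only through
derivatives that involve $y$, so $P_f$ annihilates them. Thus $f$ does
not affect the first five time derivatives of $O_0$, which shows that
{\em the order six in our result cannot be lowered}. By (\ref{comm}), the
sixth derivative changes by $-P_fO_5=2Y_fG$, which is
\begin{equation}\label{six}
-4\int\rho\,f_{\alpha\beta}\,g_{ij}
\left(bS_{\alpha i}S_{\beta j}+bc\,u_{\alpha i}u_{\beta j}
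+2c\gamma\,S_{\alpha i}u_{\beta j}\right).
\end{equation}
As a check, take the Gaussian example of Ref.~\cite{lu99}. In our units
it has $S=0$, $u_{xy}=-4$, $c=-1/4$, $g''=4$, and $f''=4$ per unit
coupling. Then (\ref{six}) equals $256\,b$, in agreement with the
computer algebra result obtained there (where $b$ has the opposite sign).

\subsection{The surviving equations}

For (\ref{res1}) we have $X_L=0$, and $f$ can be absorbed into $v_A$.
Eq.~(\ref{XAXB}) then gives $(X-P_f)^nO_0=X_B^nO_0$ for all $n$, which
does not depend on $f$. For (\ref{res2}), consider functionals
$\int\rho\,h(y,p)$ with $p_i=S_i$. The operator $X-P_f$ maps such a
functional to another one, with $h$ replaced by
\begin{equation}
p_i\frac{\partial h}{\partial y_i}
-(\partial_iv_B+\gamma p_i)\frac{\partial h}{\partial p_i} .
\end{equation}
Again $f$ never appears. Hence neither family signals at any order.

It remains to decide solvability, for which we use the known
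linearizations of (\ref{res1}) \cite{as}. For $\lambda>0$ the equation is
linear in $\sqrt\rho\,e^{iS/\hbar'}$, and a smooth wave function without
nodes keeps these properties for some time. For $\lambda<0$, put
$\nu=\hbar\sqrt{-\lambda}$ and $\theta=\sqrt\rho\,e^{S/\nu}$. With
$V=-v$, Eqs.~(\ref{mad}) give the backward heat equation
\begin{equation}
\partial_t\theta=-\frac{\nu}{2}\Delta\theta .
\end{equation}
If a smooth solution exists up to a time $t>0$, then
$\theta(0)=e^{t\nu\Delta/2}\theta(t)$ is analytic. Smooth nonanalytic
data therefore have no solution. Finally, (\ref{res2}), which includes
the case $\lambda=0$, is solved by the method of characteristics, as
recalled below. This finishes the proof of the main result.

\section{CLASSICAL STATISTICS AT ALL TIMES}
\label{CLAS}

\subsection{Phase space from position measurements}

We now take (\ref{res2}), absorb $v$ into a smooth potential $V(q,t)$, and
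normalize the states. The characteristics of the equation for $S$ obey
\begin{equation}\label{newt}
\dot q=p,\qquad \dot p=-\nabla V-\gamma p .
\end{equation}
We use them only as a means of solving a partial differential equation.
Let $\Phi_{t,t'}$ be their flow from the time $t'$ to $t$. To a state
we assign the measure
\begin{equation}\label{mu}
d\mu_\psi=\rho(q)\,\delta(p-\nabla S(q))\,dq\,dp ,
\end{equation}
as in Ref.~\cite{nik}, and to a finite mixture of states the
corresponding mixture of measures.

We need the following standard facts (see, e.g., Refs.~\cite{evans,bgmp}).
A smooth solution exists as long as the map that sends $q$ to the
position component of $\Phi_{t,t'}(q,\nabla S(q,t'))$ remains a
diffeomorphism. Its lifetime does not depend on $\rho$. For $t'$ in a
bounded interval, the lifetime is bounded below in terms of the first
two derivatives of the initial $S$. During this time, $\rho$ is carried
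along the curves $\dot q=\nabla S$, on which $p=\nabla S$ satisfies
(\ref{newt}). Thus $\mu_\psi$ is transported by the flow:
\begin{equation}\label{push}
\mu_{\psi(t)}=(\Phi_{t,t'})_*\,\mu_{\psi(t')} .
\end{equation}

For measurements we adopt the rule of Ref.~\cite{nik} that the amplitude
collapses and the phase is left alone. A position measurement of finite
resolution is given by smooth positive functions $w_a(q)$ with
$\sum_aw_a=1$. The outcome $a$ replaces $\psi$ by $\sqrt{w_a}\,\psi$, whose
squared norm is the probability of that outcome. It therefore replaces
$\mu$ by $w_a\mu$. Together with (\ref{push}), this shows that mixtures
with the same $\mu$ give the same statistics.

The converse is also true. Put $V=0$, perform a measurement with a
response function $w$ at the time $0$, and measure the position again at
a small time $t$. The joint statistics determine
\begin{equation}
\int d\mu\;w(q)\,e^{ik\cdot(q+\vartheta p)},\qquad
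\vartheta=\int_0^tdt'\,e^{-\gamma t'},
\end{equation}
for every wave vector $k$ of the box. Derivatives at $\vartheta=0$ give
$\int d\mu\,w\,e^{ik\cdot q}(k\cdot p)^n$. The allowed $w$ span all smooth
functions of $q$, and the powers $(k\cdot p)^n$ span all polynomials in
$p$. Since $\mu$ has compact support, these moments determine it, by the
Stone-Weierstrass theorem. Thus {\em two mixtures are indistinguishable
by position measurements if and only if they have the same phase-space
measure}.

\subsection{Evolution through caustics}

The wave equation alone cannot give all predictions of CM, because its
characteristics cannot cross in configuration space \cite{bto}. For
example, let $V=\gamma=0$. The Hessian of any nonconstant periodic $S$
has a negative eigenvalue somewhere, so the map $q\mapsto q+t\nabla S$
degenerates in a finite time. Some additional assumption is needed
beyond this time, and we show that continuity is enough.

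The measures of mixtures are weakly dense among all probability measures
on phase space. Indeed, for $z=(q,p)$ one can fix $S$ with
$\nabla S(q)=p$ and concentrate $\rho$ at $q$, so that
$\mu_\psi\to\delta_z$. We therefore look for maps $E_{t,t'}$, $t\geq t'$,
of probability measures that (a) respect mixing, (b) are weakly
continuous, (c) satisfy $E_{t,t''}=E_{t,t'}E_{t',t''}$, and (d) take
$\mu_{\psi(t')}$ to $\mu_{\psi(t)}$ whenever the solution is smooth
between these times. By (\ref{push}), the maps $(\Phi_{t,t'})_*$ have all
four properties.

Suppose that $E_{t,t'}$ has them too. In the approximation of
$\delta_z$ above, $S$ can be chosen with first and second derivatives
bounded by a constant times $|p|$. All the approximating solutions then
have a common lifetime, which is uniform for bounded $p$ and $t'$.
Within this lifetime, (b), (d), and (\ref{push}) give
\begin{equation}\label{delta}
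E_{t,t'}\delta_z=\delta_{\Phi_{t,t'}z} .
\end{equation}
Along a solution of (\ref{newt}), $p$ is bounded on every bounded time
interval. Finitely many applications of (c) therefore extend
(\ref{delta}) to all $t\geq t'$. By (a), $E_{t,t'}$ agrees with
$(\Phi_{t,t'})_*$ on finite mixtures of point measures, and by (b) on all
probability measures. Hence {\em the classical Schr\"odinger equation
has exactly one extension with the properties (a)--(d), namely transport
by the classical flow}.

The collapse $\mu\mapsto w_a\mu$ is also weakly continuous, so it too
extends uniquely. Now perform measurements at any times
$0\leq t_1<\cdots<t_n$. Alternating the transport with the collapse, we
obtain the joint probability
\begin{equation}\label{joint}
{\rm Prob}(a_1,\ldots,a_n)=\int d\mu(z)\,
\prod_{j=1}^n w^{(j)}_{a_j}\big(q(t_j;z)\big),
\end{equation}
where $q(t;z)$ solves (\ref{newt}) with the initial value $z$. Thus
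{\em every sequence of position measurements, at any resolution and at
any times, has exactly the statistics of an ensemble of Newtonian
trajectories}. For noninteracting systems the flow factorizes. Summing
(\ref{joint}) over the outcomes obtained on $A$ then shows that neither
the potentials nor the measurements applied to $A$ can be detected on
$B$, at any time.

\section{DISCUSSION}
\label{DISC}

We have obtained the classical Schr\"odinger equation without using the
Hamilton-Jacobi equation or trajectories as an input. Within the class
considered, it follows from the position probability rule and the
absence of signalling, once linear QM is set aside. As in
Ref.~\cite{nik}, one is not obliged to regard the curves in
(\ref{joint}) as real. But their law is no longer a matter of choice:
the only nonlinear alternative to QM is one whose statistics are those
of Newton's equations.

The result also bears on the question that closes Ref.~\cite{nik}, about
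theories in which neither the wave function nor its modulus obeys a
linear equation. In our class, and up to a rescaling of $\hbar$, every
solvable theory of this kind signals. Linearity of the equation for the
modulus, which is the criterion used there, is not enough to prevent
this. For instance, it holds for $U=\Delta S$, which is excluded in
Sec.~\ref{PHASE}. The equation proposed as nonsignalling in
Ref.~\cite{gesz} has a term $(\nabla S)^2$ in $U$, so it violates
(\ref{aff}), as one would also expect from Ref.~\cite{luna}.

The universality of $\lambda$ has a further consequence. A theory of our
class that contains both a quantum and a classical system must violate
(\ref{ns}), however the equations for composite systems are chosen.
The signalling found in Ref.~\cite{hrs} therefore cannot be removed by
local terms that respect separation. The same applies to interpolating
equations \cite{ghose} if different systems are given different values
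of $\lambda$. It also rules out, among local couplings, the change of
coupling contemplated in Ref.~\cite{lu97}.

Two of our assumptions are easily relaxed. First, suppose that the
current is $\rho\nabla(S+\Gamma[u])$, where $\Gamma$ is local and additive
on product states. The substitution $S'=S+\Gamma[u]$ leaves $\rho$
unchanged and restores (\ref{mad}), so the result holds with $S'$ in
place of $S$. This covers the diffusion currents of Ref.~\cite{dg}.
Second, the box can be removed if $U$ does not depend explicitly on $q$.
The first nonzero signal, $-P_fO_n$, is bilinear in $f$ and $g$, so it is
nonzero for some $f$ and $g$ with small supports. It depends only on the
state near the product of these supports. That piece of the state can
be placed in infinite space, with the two supports at any distance, and
it produces the same signal there.

Locality in configuration space, on the other hand, is essential.
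Nonlinear terms built from reduced density matrices, which involve
integrals over the other systems, can avoid signalling by potentials
\cite{pol,cza}. We have not treated spin, identical particles, explicit
time dependence of $N$, or general modifications of the current.
Whether any of these admits a third kind of mechanics remains open.

\end{document}
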